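# A telescoping proof of convergence in the randomized Keynesian beauty contest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among $N\ge3$ particles in $[0,1]^d$, repeatedly replace the one farthest from the barycentre by a uniform random particle. Grinfeld, Volkov and Wade proved that the other $N-1$ particles converge almost surely to a common point. We give a one-page proof in which a single telescoping sum yields the whole theorem. It uses no stopping times, time change, exponential decay estimate, Borel–Cantelli lemma or martingale theorem. In a separate section, a weighted form of the argument proves convergence for every replacement distribution on $\mathbb R^d$, with no regularity or tail assumption.

## 1. Introduction

Fix $d\ge1$ and $N\ge3$. At each time $t=0,1,\dots$ there are $N$ particles in $[0,1]^d$. The vector $\mathcal X_t$ lists them in order of increasing distance from their barycentre, with ties broken at random. The last particle, $X_t^*$, is *extreme*, and the other $N-1$ form the *core* $C_t$. The configuration at time $t+1$ consists of $C_t$ and a new particle $U_{t+1}$. The new particle is uniform on $[0,1]^d$ and independent of the history $\mathcal F_t$, which includes the tie-breaks up to time $t$.

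**Theorem 1** (Grinfeld, Volkov and Wade [1, Theorem 1.1]). *For every initial configuration there is a random $\xi\in[0,1]^d$ such that, almost surely,*
$$C_t\to(\xi,\dots,\xi)\qquad\text{and}\qquad X_t^*-U_t\to0 .$$
*Moreover, $\mathcal X_t$ converges in distribution to $(\xi,\dots,\xi,W)$, where $W$ has the law of $U_1$ and is independent of $\xi$.*

The initial points are assumed distinct in [1]. We do not need this.

### Previous proofs

I know of three proofs.

* The original proof [1, §2] introduces the *energy* of the core, a multiple of the sum of its squared pair distances, and shows that it never increases. It then passes to the stopping times at which a new particle lands near the core. It proves almost sure exponential decay along these times, using Markov's inequality and Borel–Cantelli, and sums the displacements of the core.
* Kennerberg and Volkov [2, Theorem 2] allow any replacement law satisfying a local doubling condition. They show that the core converges or escapes to infinity, using stopping times, crossings of a shell and Hoeffding's inequality. For $d=1$ they exclude escape under a tail condition [2, Theorem 3].
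* Crane and Volkov [3, §2] give a streamlined version of the first proof for uniform laws on convex bodies. It is the simplest earlier proof I know. They pass to the jump chain of the core, identify the region of accepted points, enclose it between two balls and compare volumes. They then obtain exponential decay by Markov's inequality and Borel–Cantelli.

All three follow the core along a sequence of random times and establish a rate of shrinking along that sequence.

### What is new

Neither the random times nor the rate is needed. Let $R_t$ be the square root of the energy. In one step of the original process, the expected drop of $R_t$ is at least a constant times $R_t^{d+1}$. The expected displacement of the core is at most a constant times the same power. The drops telescope, so $\sum_t\mathbb E R_t^{d+1}<\infty$. This one fact shows that the core shrinks, that it converges, and that $X_t^*-U_t\to0$.

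**Section 2 is the complete proof of Theorem 1.** Section 3 is a supplement, and shows that the method also gives the following result.

**Theorem 2.** *Let the $U_t$ have any Borel probability law $\nu$ on $\mathbb R^d$, and let the initial particles lie in $\operatorname{supp}\nu$. Then the conclusions of Theorem 1 hold, with $\xi\in\operatorname{supp}\nu$.*

To my knowledge Theorem 2 is new. It removes the regularity assumption of [2]. It also shows that escape to infinity is impossible; Crane and Volkov [3, §1.4] had noted that no example of escape was known.

### Credit

The energy is due to [1], as are the observations that a particle landing near the barycentre lowers it and that a distant particle is rejected. Identity (1) below appears, up to normalization, in [1] and [3]. The view of the dynamics as energy minimization is from [2]. All these facts are proved afresh here.

Bounding the length of a path by the drop of a potential is a classical device, familiar from Caristi's fixed point theorem and Łojasiewicz's argument for gradient flows. As I recall it, the one-dimensional non-escape argument in [2, §4] uses a related supermartingale, built from the square root of the energy and the barycentre.

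## 2. Proof of Theorem 1

Let $m_t$ be the barycentre of $C_t$, and define $R_t\ge0$ by
$$R_t^2=\sum_{\{x,y\}\subset C_t}|x-y|^2 ,$$
where the sum is over unordered pairs of particles. Clearly $\operatorname{diam}C_t\le R_t$.

Consider the $N$ particles at time $t+1$. Let $\mu$ be their barycentre, and write $U=U_{t+1}$ and $X=X^*_{t+1}$. Deleting a particle $x$ lowers their sum of squared pair distances by
$$\sum_y|x-y|^2=N|x-\mu|^2+\sum_y|y-\mu|^2 .$$
Deleting $U$ leaves $C_t$, and deleting $X$ leaves $C_{t+1}$. Since $X$ is farthest from $\mu$,
$$R_t^2-R_{t+1}^2=N\big(|X-\mu|^2-|U-\mu|^2\big)\ge0. \tag{1}$$

**The drop.** Each of the fewer than $N^2/2$ pair distances in $C_t$ is at most $2|X-\mu|$, so
$$|X-\mu|^2\ge R_t^2/(2N^2). \tag{2}$$
Also $|U-\mu|\le|U-m_t|$, because $\mu$ lies on the segment from $m_t$ to $U$. So if $|U-m_t|\le R_t/(2N)$, then (1) gives $R_t^2-R_{t+1}^2\ge R_t^2/(4N)$, and hence $R_t-R_{t+1}\ge R_t/(8N)$.

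This happens whenever $U$ lies in the subcube obtained by shrinking $[0,1]^d$ towards $m_t$ by the factor $R_t/(2N\sqrt d)\le1$. Therefore, with $c=(8N)^{-1}(2N\sqrt d)^{-d}$,
$$\mathbb E R_t-\mathbb E R_{t+1}\ge c\,\mathbb E\big[R_t^{d+1}\big]. \tag{3}$$

**The displacement.** The cores $C_t$ and $C_{t+1}$ share a particle, since $N\ge3$. By (1), both have diameter at most $R_t$. Thus
$$U\in C_{t+1}\quad\Longrightarrow\quad |U-y|\le2R_t\ \text{ for all }y\in C_t. \tag{4}$$
If $X\ne U$, then $U\in C_{t+1}$ and $X\in C_t$, so $U$ is within $2R_t$ of both $X$ and $m_t$. Given $\mathcal F_t$, the probability that $|U-m_t|\le2R_t$ is at most $(4R_t)^d$. Therefore
$$\mathbb E|U_{t+1}-X^*_{t+1}|\le2\cdot4^d\,\mathbb E\big[R_t^{d+1}\big]. \tag{5}$$

**The sum.** Summing (3) over $t$ gives $\sum_t\mathbb E[R_t^{d+1}]\le\mathbb ER_0/c<\infty$. By this and (5), both series
$$\sum_t R_t^{d+1}\qquad\text{and}\qquad\sum_t|U_t-X_t^*|$$
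have finite mean, so both are finite almost surely. In particular, $R_t\to0$ and $X_t^*-U_t\to0$. The increments
$$m_t-m_{t-1}=\frac{U_t-X_t^*}{N-1}$$
are absolutely summable, so $m_t$ converges to some $\xi\in[0,1]^d$. Every core particle is within $R_t$ of $m_t$, so $C_t\to(\xi,\dots,\xi)$.

Finally, $\mathcal X_t-(m_{t-1},\dots,m_{t-1},U_t)\to0$ almost surely. Since $U_t$ is independent of $m_{t-1}$ and $m_{t-1}\to\xi$, the convergence in distribution follows. ∎

## 3. Further consequences of the method

Nothing in this section is needed for Theorem 1.

### 3.1. A rate of convergence

Put $a_t=\mathbb ER_t$. By (3) and Jensen's inequality, $a_t-a_{t+1}\ge c\,a_t^{d+1}$. As long as $a_{t+1}>0$, convexity of $a\mapsto a^{-d}$ gives $a_{t+1}^{-d}\ge a_t^{-d}+cd$. Hence $a_t\le(cdt)^{-1/d}$ for $t\ge1$. Summing (3) and (5) from time $t$ onwards gives $\mathbb E|m_t-\xi|\le2\cdot4^d a_t/c$. Thus, in the setting of Theorem 1,
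$$\mathbb E\max_{x\in C_t}|x-\xi|=O(t^{-1/d}).$$

### 3.2. Proof of Theorem 2

For a general law, a small ball can have far less mass than a slightly larger one, so displacement can no longer be compared directly with the drop of $R_t$. We compensate by giving each particle a weight that is large when there is little mass near it.

By conditioning, take the initial configuration to be deterministic. Statements (1), (2) and (4) are deterministic and remain valid. Let $B(x,r)$ denote the closed ball, and put
$$A=8N^2,\qquad r_t=\frac{R_t}{4N^2},\qquad w_t=\min_{y\in C_t}\nu\big(B(y,r_t)\big).$$
Thus $2R_t=Ar_t$.

**Step 1: the telescoping sum.** Use $U,X,\mu$ as in Section 2, and put $\rho=|X-\mu|$. Let $y$ be a particle of $C_t$ nearest to $m_t$. The barycentre minimizes mean squared distance, so
$$|y-m_t|^2\le\frac1{N-1}\sum_{x\in C_t}|x-m_t|^2\le\frac1{N-1}\sum_{x\in C_t}|x-\mu|^2\le\rho^2 .$$
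By (2), $r_t\le\rho/(2N)$. So if $U\in B(y,r_t)$, then
$$|U-\mu|=\Big(1-\frac1N\Big)|U-m_t|\le\Big(1-\frac1N\Big)\rho+r_t\le\Big(1-\frac1{2N}\Big)\rho .$$
In that case (1) and (2) give $R_t^2-R_{t+1}^2\ge\rho^2/2\ge R_tr_t$, and hence $R_t-R_{t+1}\ge r_t/2$. Given $\mathcal F_t$, this case has probability at least $w_t$. Telescoping gives
$$\mathbb E\sum_t r_tw_t\le2R_0. \tag{6}$$

**Step 2: the weight.** Put $h_0=0$, and for $r>0$ put
$$h_r(x)=\sup_{0<s\le r}\ s\log\frac1{\nu(B(x,s))}\in[0,\infty].$$
This is nondecreasing in $r$. For $r>0$ it is lower semicontinuous in $(x,r)$, hence measurable, and
$$\nu(B(x,r))\ge e^{-h_r(x)/r}. \tag{7}$$
Let $L=\sum_{k\ge1}(4Adk)^de^{1-k}$. We claim that for all $z\in\mathbb R^d$, $r>0$ and $v\in\mathbb R$,
$$\nu\{x\in B(z,Ar):h_r(x)>v\}\le Le^{-v/r}. \tag{8}$$

Since $L\ge e$, we may assume $v\ge r$. If $h_r(x)>v$, then $\nu(B(x,s))<e^{-v/s}$ for some $s\in(0,r]$. With $k=\lfloor r/s\rfloor\ge1$, this implies
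$$\nu\big(B(x,r/(2k))\big)<e^{-kv/r}.$$
For fixed $k$, cover $B(z,Ar)$ by $(4Adk)^d$ cubes of side $r/(2kd)$. Each has diameter at most $r/(2k)$, so any cube containing such an $x$ has mass less than $e^{-kv/r}$. The left side of (8) is therefore at most
$$\sum_{k\ge1}(4Adk)^de^{-kv/r}\le Le^{-v/r},$$
as claimed.

Letting $v\to\infty$ in (8) shows that $h_r$ is finite $\nu$-almost everywhere. So, almost surely, every $U_t$ lies in $\operatorname{supp}\nu$ and satisfies $h_{r_0}(U_t)<\infty$.

**Step 3: the weighted displacement.** Let $b$ be one of the vectors $0,\pm\mathbf e_1,\dots,\pm\mathbf e_d$, where the $\mathbf e_i$ form the standard basis. Put
$$V_t(b)=\max_{y\in C_t}\big(h_{r_t}(y)+b\cdot y\big).$$
We claim that, on the event $\{V_t(0)<\infty\}$,
$$\mathbb E\big[(V_{t+1}(b)-V_t(b))^+\mid\mathcal F_t\big]\le Le^A\,r_tw_t. \tag{9}$$

If $r_t=0$, the core does not move, by (4), and both sides vanish. Otherwise, let $z\in C_t$ attain the maximum in $V_t(0)$, so that $V_t(b)\ge V_t(0)+b\cdot z$.

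Since $r_{t+1}\le r_t$, the weights of old particles do not increase. So $V_{t+1}(b)>V_t(b)$ is possible only if $U$ joins the core and attains the new maximum. In that case $U\in B(z,Ar_t)$ by (4), and
$$V_{t+1}(b)-V_t(b)\le h_{r_t}(U)+Ar_t-V_t(0).$$
By (8) and then (7), for every $v>0$,
$$\mathbb P\big(V_{t+1}(b)-V_t(b)>v\mid\mathcal F_t\big)\le Le^Ae^{-V_t(0)/r_t}e^{-v/r_t}\le Le^Aw_t\,e^{-v/r_t}.$$
Integrating over $v>0$ proves (9).

**Step 4: conclusion.** We first show that, almost surely, there is a convergent sequence $(p_t)$ in $\mathbb R^d$ with
$$|m_t-p_t|\le\sqrt d\,R_t\quad\text{for all large }t. \tag{10}$$

If some initial particle stays in the core forever, let $p_t$ be its position. Otherwise, the core eventually consists of particles $U_s$, so $V_t(0)<\infty$ for all large $t$. By (6) and (9), the positive increments of $V_t(b)$ at times when $V_t(0)<\infty$ are almost surely summable. Hence each $V_t(b)$ has a limit in $[-\infty,\infty)$. Since $V_t(b)+V_t(-b)\ge0$, all these limits are finite.

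Now let $p_t$ have coordinates $V_t(\mathbf e_i)-V_t(0)$. Then $p_t$ converges. Every core particle is within $R_t$ of $m_t$, so each coordinate of $p_t$ is within $R_t$ of the corresponding coordinate of $m_t$. This proves (10).

By (10) and the bound $R_t\le R_0$, all the cores lie in a random compact set $S\subset\operatorname{supp}\nu$. Suppose that $r_t\ge2\delta>0$ for all $t$. Cover $S$ by finitely many balls of radius $\delta$ centred in $S$. Each has positive mass, and every $B(y,r_t)$ with $y\in S$ contains one of them. Then $\inf_t r_tw_t>0$, which by (6) has probability zero.

Since $R_t$ is nonincreasing, it follows that $R_t\to0$ almost surely. By (10), $m_t$ converges to some $\xi$. Hence $C_t\to(\xi,\dots,\xi)$, and $\xi\in\operatorname{supp}\nu$. By (4), $|X^*_{t+1}-U_{t+1}|\le2R_t\to0$. Convergence in distribution follows as in Section 2. ∎

**Remark (several replacements per step).** In the general process of [2], $K$ independent new particles arrive at each step, and the core is a subset of $n=N-K$ particles of least energy. If $2K<N$, the proof above shows that this core also converges for every $\nu$, when started in $\operatorname{supp}\nu$. The adjustments are as follows.

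* The old core is a candidate for the new one, so $R_{t+1}\le R_t$.
* Consecutive cores share a particle because $n>K$, so (4) holds for each new particle.
* Every $n$-subset of the old core together with the first new particle is also a candidate. So Step 1 holds with $n+1$ in place of $N$, including in the definitions of $A$ and $r_t$.
* A union bound over the new particles multiplies the right side of (9) by $K$.

## References

Numbering of results refers to the arXiv versions.

[1] M. Grinfeld, S. Volkov and A. R. Wade, *Convergence in a multidimensional randomized Keynesian beauty contest*, Adv. in Appl. Probab. **47** (2015), 57–82. arXiv:1301.0887.

[2] P. Kennerberg and S. Volkov, *Jante's law process*, Adv. in Appl. Probab. **50** (2018). arXiv:1703.05564.

[3] E. Crane and S. Volkov, *The limit point in the Jante's law process has an absolutely continuous distribution*, arXiv:2211.15237.
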